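\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{claim}[definition]{Claim}
\newtheorem{fact}[definition]{Fact}
\newenvironment{poc}{\begin{proof}[Proof of the claim]}{\end{proof}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\wt}[1]{\lVert #1\rVert}

\begin{document}
\title{\bf\Large On hypergraphs in which any seven edges\\ are met by two vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that if any seven edges of a $k$-uniform hypergraph can be met by two vertices, then all its edges can be met by $11k/13+O(1)$ vertices. This improves the bound $\lceil 7k/8\rceil$ obtained by Fon-Der-Flaass, Kostochka and Woodall in 1999 for a problem of Erd\H{o}s, Fon-Der-Flaass, Kostochka and Tuza. Whether the correct constant is $3/4$ remains open.
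\end{abstract}

\section{Introduction}
A \emph{transversal} of a hypergraph $\cH$ is a set of vertices that meets every edge, and $\tau(\cH)$ is the smallest size of a transversal. We say that $\cH$ has \emph{property $(p,2)$} if every collection of at most $p$ edges has a transversal of size at most two.

We are interested in how large $\tau(\cH)$ can be under this local condition. For $p\ge 3$, let $f(k,p)$ be the maximum of $\tau(\cH)$ over all $k$-uniform hypergraphs with property $(p,2)$. Questions of this kind were raised by Erd\H{o}s, Hajnal and Tuza \cite{EHT} in 1991. A year later, Erd\H{o}s, Fon-Der-Flaass, Kostochka and Tuza \cite{EFKT} found the exact values
\[
f(k,3)=2k,\qquad f(k,4)=\lceil 3k/2\rceil,\qquad f(k,5)=\lceil 5k/4\rceil,\qquad f(k,6)=k.
\]
Kostochka \cite{K} estimated $f(k,p)$ for large $p$. Buci\'c, Kor\'andi and Sudakov \cite{BKS} studied the version in which more than two vertices are allowed, and connected it with covering graphs by monochromatic trees.

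The first unsolved case is $p=7$. The complete $k$-uniform hypergraph on $\lceil 7k/4\rceil-1$ vertices has property $(7,2)$, so $f(k,7)\ge \lceil 3k/4\rceil$. Erd\H{o}s asked whether
\[
f(k,7)=\left(\tfrac34+o(1)\right)k
\]
(see Erd\H{o}s Problem \#644 \cite{Bloom}). In 1999, Fon-Der-Flaass, Kostochka and Woodall \cite{FKW} proved that, for large $k$,
\[
f(k,7)\le \lceil 7k/8\rceil .
\]
To our knowledge, the constant $7/8$ has not been lowered since. We do not settle the question of Erd\H{o}s, but we reduce this constant to $11/13=0.846\ldots$.

\begin{theorem}\label{thm:main}
For every integer $k\ge 1$, every $k$-uniform hypergraph $\cH$ with property $(7,2)$ satisfies
\[
\tau(\cH)\le 11\left\lceil \frac{k}{13}\right\rceil+1 .
\]
\end{theorem}

The general plan, in which edges are chosen one at a time to avoid prescribed sets, goes back to \cite{EFKT,FKW}. We start from three edges with no common vertex whose largest pairwise intersection is as small as possible. This choice forces a suitable fourth edge to have large intersections in places that we control, which leaves it few vertices elsewhere.

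\section{Proof of Theorem~\ref{thm:main}}
Let $u=\lceil k/13\rceil$. Add $13u-k$ new vertices to each edge, using different vertices for different edges. This preserves property $(7,2)$ and does not change $\tau(\cH)$, so we may assume that $k=13u$. Throughout this section we suppose, for a contradiction, that $\tau(\cH)\ge 11u+2$. In other words,
\begin{equation}\label{eq:avoid}
\text{every set of at most $11u+1$ vertices is disjoint from some edge.}
\end{equation}

The \emph{weight} of a vertex set $S$ is $\wt{S}=|S|/u$. Thus every edge has weight $13$. A \emph{block} is a vertex set of weight at most $11$. Whenever we choose a subset of a prescribed weight, that weight is a multiple of $1/u$, so no rounding is needed.

For disjoint sets $S$ and $T$, let $S*T$ be the set of pairs with one vertex in $S$ and the other in $T$. A pair of vertices \emph{pierces} some edges if it meets each of them. Some blocks \emph{cover} a set of pairs if every pair is contained in one of the blocks.

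\begin{definition}[free triple]
Three edges with no common vertex form a \emph{free triple}. The \emph{sides} of a free triple are the weights of its three pairwise intersections.
\end{definition}

The first lemma describes how we fill blocks.

\begin{lemma}\label{lem:fill}
Let $D$ and $L$ be disjoint vertex sets.
\begin{enumerate}[label=(\roman*)]
\item If $A_1,\dots,A_j$ are blocks and $\wt{A_1}+\dots+\wt{A_j}+\wt{L}\le 11j$, then the vertices of $L$ can be distributed among $A_1,\dots,A_j$ so that all of them remain blocks.
\item If $A_1,A_2$ are blocks and $\wt{A_1}+\wt{A_2}+2\wt{D}+\wt{L}\le 22$, then there are blocks $B_1\supseteq A_1$ and $B_2\supseteq A_2$ that cover $D*L$ and satisfy $D\cup L\subseteq B_1\cup B_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), the block $A_i$ has room for $11u-|A_i|$ further vertices, and these numbers add up to at least $|L|$.

For (ii), if $\wt{A_i}+\wt{D}\le 11$ for both values of $i$, then apply (i) to $A_1\cup D$ and $A_2\cup D$. Otherwise we may assume that $\wt{A_1}+\wt{D}>11$. Then $\wt{A_2}+\wt{D}+\wt{L}<11$, and we take $B_1=A_1$ and $B_2=A_2\cup D\cup L$.
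\end{proof}

Property $(7,2)$ enters the proof only through the next observation.

\begin{fact}\label{fact:cover}
Let $3\le j\le 5$, and let $F_1,\dots,F_j$ be edges with no common vertex. Then the pairs that pierce $F_1,\dots,F_j$ cannot be covered by $7-j$ blocks.
\end{fact}
\begin{proof}
Suppose that they can. By \eqref{eq:avoid}, for each block we can choose an edge disjoint from it. Together with $F_1,\dots,F_j$ we have at most seven edges. They have no common vertex, so by property $(7,2)$ some pair pierces them. This pair lies in one of the blocks and hence misses the edge chosen for that block, a contradiction.
\end{proof}

We now turn to the theorem itself.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There is a free triple with all sides at most $9$. Indeed, by \eqref{eq:avoid} there are edges $E,E'$ with $\wt{E\cap E'}\le 2$. For the third edge, take one that avoids $E\cap E'$ and a subset of weight $4$ of each of $E\setminus E'$ and $E'\setminus E$.

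Among all free triples, with sides written as $x\ge y\ge z$, choose one that minimizes $x$ and, subject to this, minimizes $y$. Then $x\le 9$. Put $\sigma=x+y+z$, and label the edges $E_1,E_2,E_3$ so that
\[
X=E_2\cap E_3,\qquad Y=E_1\cap E_3,\qquad Z=E_1\cap E_2
\]
have weights $x,y,z$, respectively. Let
\[
X'=E_1\setminus(Y\cup Z),\qquad Y'=E_2\setminus(X\cup Z),\qquad Z'=E_3\setminus(X\cup Y).
\]
These six sets are pairwise disjoint, and
\[
\wt{X'}=13-y-z,\qquad \wt{Y'}=13-x-z,\qquad \wt{Z'}=13-x-y.
\]
If a pair pierces $E_1,E_2,E_3$, then one of its vertices lies in two of these edges and the other lies in the third. Hence the piercing pairs are those in
\begin{equation}\label{eq:three}
(X*E_1)\cup(Y*E_2)\cup(Z*E_3).
\end{equation}

\begin{claim}\label{claim:min}
No free triple has one side at most $y$ and the other two sides less than $x$. Moreover, $\sigma\le 2x+y\le 15$.
\end{claim}
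\begin{poc}
If $y<x$, then such a triple has largest side less than $x$. If $y=x$, then its largest side is at most $x$ and its middle side is less than $y$. Both possibilities contradict our choice.

Clearly $\sigma\le 2x+y$. Suppose that $2x+y>15$, so that $(2x+y)u\ge 15u+1$. Let $S$ consist of $Y$ and of $\max\{0,(13-x-y)u+1\}$ vertices from each of $E_1\setminus Y$ and $E_3\setminus Y$. Then
\[
|S|=\max\{yu,\ (26-2x-y)u+2\}\le 11u+1 .
\]
An edge disjoint from $S$ meets each of $E_1$ and $E_3$ in fewer than $xu$ vertices and forms a free triple with them. This contradicts the first assertion.
\end{poc}

In most of what follows we add a fourth edge $F$ that is disjoint from $Y\cup Z$. For any such edge, write
\[
C=F\cap X,\qquad P=F\cap X',\qquad Q=F\cap Y',\qquad R=F\cap Z',
\]
and let $c,p,q,r$ be the weights of these sets. We record three properties.
\begin{itemize}
\item Since $\wt{F}=13$, $Q\subseteq Y'$ and $R\subseteq Z'$, we have
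\begin{equation}\label{eq:size}
c+p+q+r\le 13,\qquad q\le 13-x-z,\qquad r\le 13-x-y.
\end{equation}
\item We have $F\cap E_1=P$, $F\cap E_2=C\cup Q$ and $F\cap E_3=C\cup R$. By \eqref{eq:three}, every pair that pierces $E_1,E_2,E_3,F$ therefore belongs to
\begin{equation}\label{eq:four}
(C*E_1)\cup(X*P)\cup(Y*Q)\cup(Z*R).
\end{equation}
By Fact~\ref{fact:cover}, three blocks cannot cover \eqref{eq:four}.
\item The triple $E_1,E_3,F$ is free with sides $y,p,c+r$, and the triple $E_1,E_2,F$ is free with sides $z,p,c+q$. So Claim~\ref{claim:min} gives
\begin{equation}\label{eq:force}
\text{if $p<x$, then $c+q\ge x$ and $c+r\ge x$.}
\end{equation}
\end{itemize}

The next three claims successively restrict the sides $x,y,z$.

\begin{claim}\label{claim:y}
We have $y\le 9/2$.
\end{claim}
\begin{poc}
Suppose that $y>9/2$. From $x\ge y$ and $2x+y\le 15$ we get
\[
y\le 5,\qquad x+y\le 10,\qquad x<21/4 .
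\]

Assume first that $z\ge x+y-7$. Choose $K\subseteq X\cup Y\cup Z$ with
\[
\wt{K\cap X}=2x-9,\qquad \wt{K\cap Y}=2y-9,\qquad \wt{K\cap Z}=z+7-x-y .
\]
These numbers lie in $[0,x]$, $[0,y]$ and $[0,z]$, respectively, and their sum is $\sigma-11$. The four sets
\[
(X\cup Y\cup Z)\setminus K,\qquad X\cup X'\cup K,\qquad Y\cup Y'\cup K,\qquad Z\cup Z'\cup K
\]
have weights $11$, $11$, $11$ and $\sigma-5\le 10$. They cover $X*X'$, $Y*Y'$ and $Z*Z'$. A pair inside $X\cup Y\cup Z$ lies in the first set if it misses $K$, and in one of the other three if it meets $K$. Thus four blocks cover \eqref{eq:three}, contrary to Fact~\ref{fact:cover}.

Hence $z<x+y-7\le x-2$. Put $w=\max\{z,\,2+x-y\}$. Since $y>4$, we have $w<x-2$. Choose a set $W$ of weight $w$ with $Z\subseteq W\subseteq Z\cup X'$. Note that $0<11-y-w\le 9-x<x$. Let $F$ be an edge that avoids $Y\cup W$ and a subset of $X$ of weight $11-y-w$. Then
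\[
c\le x+y+w-11\qquad\text{and}\qquad c+r\le w+2<x .
\]
By \eqref{eq:force} we have $p\ge x$, and so
\begin{equation}\label{eq:rest}
c+q+r\le 13-x .
\end{equation}
Let $A_1=X\cup(X'\setminus W)$ and $A_2=C\cup R\cup W$. Both are blocks, because
\[
\wt{A_1}=13+x-y-w\le 11\qquad\text{and}\qquad \wt{A_2}\le 2w+2<2x-2<11 .
\]
They cover $X*P$, $Z*R$ and $C*(X'\cup Z)$. The only pairs of \eqref{eq:four} left to cover are those in $Y*(C\cup Q)$. It follows that $Y\cup C\cup Q$ is not a block, that is, $c+q>11-y$. Now \eqref{eq:rest} gives $r<2+y-x$, and hence
\[
c+r<2y+w-9 .
\]

Suppose that $w=z$. Then $z\ge 2$, so $\wt{Y\cup Q}\le 13+y-x-z\le 11$. Also,
\[
\wt{A_1}+\wt{A_2}+\wt{Y}=13+x+c+r<4+x+2y+z<2x+3y-3\le 22 .
\]
By Lemma~\ref{lem:fill}(i), we can distribute $Y$ between $A_1$ and $A_2$. Both contain $C$, so the resulting blocks cover $C*Y$. Together with $Y\cup Q$ they cover \eqref{eq:four}, a contradiction.

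Therefore $w=2+x-y$. In this case
\[
\wt{A_2\cup Y}=c+r+w+y<3y+2w-9=2x+y-5\le 10,
\]
and \eqref{eq:rest} gives
\[
\wt{A_2\cup Y}+\wt{Y}+\wt{Q}\le (13-x)+w+2y=15+y\le 22 .
\]
So we can distribute $Q$ between the blocks $A_2\cup Y$ and $Y$. Together with $A_1$, the resulting blocks cover \eqref{eq:four}, again a contradiction.
\end{poc}

\begin{claim}\label{claim:x}
We have $x>6$.
\end{claim}
\begin{poc}
Suppose that $x\le 6$. We first choose $F$ so that
\[
A_1=C\cup Y\cup Q\qquad\text{and}\qquad A_2=C\cup Z\cup R
\]
are blocks. If $\sigma>11$, let $F$ avoid $Y\cup Z$ and a subset of $X$ of weight $11-y-z$. Then $c\le\sigma-11$, so \eqref{eq:size} and Claim~\ref{claim:y} give
\begin{equation}\label{eq:A}
\wt{A_1}\le 2y+2\le 11\qquad\text{and}\qquad \wt{A_2}\le 2z+2\le 11 .
\end{equation}
If $\sigma\le 11$, let $F$ avoid $X\cup Y\cup Z$, a subset of $Y'$ of weight $\max\{0,2+y-x-z\}$, and a subset of $Z'$ of weight $\max\{0,2+z-x-y\}$. This is possible, since the total weight to be avoided is
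\[
\max\{\sigma,\ 2+2y,\ 2+2z,\ 4+y+z-x\}\le 11 .
\]
In this case $C=\emptyset$, $y+q\le 11$ and $z+r\le 11$, as required.

Suppose that $x+p\le 11$. The blocks $X\cup P$, $A_1$ and $A_2$ cover all of \eqref{eq:four} except possibly $C*(X'\setminus P)$. Hence $C\ne\emptyset$, so $\sigma>11$ and \eqref{eq:A} holds. Then
\[
\wt{X\cup P}+\wt{A_1}+\wt{A_2}+\wt{X'\setminus P}\le 17+\sigma<33 .
\]
By Lemma~\ref{lem:fill}(i), we can distribute $X'\setminus P$ among the three blocks. All three contain $C$, so the resulting blocks cover \eqref{eq:four}, a contradiction.

Thus $x+p>11$. Choose $D\subseteq P$ of weight $x+p-11$, and let $L=(X\setminus C)\cup(X'\setminus P)$. By \eqref{eq:size},
\begin{align*}
&\wt{A_1}+\wt{A_2}+2\wt{D}+\wt{L}\\
&\qquad=(2c+y+z+q+r)+2(x+p-11)+(x-c)+(13-y-z-p)\\
&\qquad=(c+p+q+r)+3x-9\le 22 .
\end{align*}
Let $B_1,B_2$ be the blocks given by Lemma~\ref{lem:fill}(ii). They cover $Y*(C\cup Q)$, $Z*(C\cup R)$ and $(X\setminus C)*D$. Since both contain $C$ and their union contains $D\cup L$, they also cover $C*D$ and $C*(X'\setminus P)$. The remaining pairs of \eqref{eq:four} lie in the block $X\cup(P\setminus D)$, a contradiction.
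\end{poc}

By Claims~\ref{claim:min} and~\ref{claim:x}, we now have
\begin{equation}\label{eq:small}
z\le y\le 15-2x<3 .
\end{equation}

\begin{claim}\label{claim:last}
We have $\sigma>11$ or $x>20/3$.
\end{claim}
\begin{poc}
Suppose that $\sigma\le 11$ and $x\le 20/3$. Let $F$ avoid $X\cup Y\cup Z$ and a subset of $X'$ of weight $11-\sigma$. Then $C=\emptyset$ and $p\le x+2$. By \eqref{eq:size} and \eqref{eq:small}, both $Y\cup Q$ and $Z\cup R$ are blocks. Since three blocks cannot cover \eqref{eq:four}, the set $X\cup P$ is not a block.

Choose $D\subseteq P$ of weight $x+p-11$. Then $X\cup(P\setminus D)$ is a block. So is $X\cup D$, whose weight is $2x+p-11\le 3x-9\le 11$. Moreover,
\begin{align*}
\wt{X\cup D}+\wt{Y\cup Q}+2\wt{Z}+\wt{R}
&=(p+q+r)+2x+y+2z-11\\
&\le 2+\tfrac32\sigma+\tfrac12x<22,
\end{align*}
where we used $z\le y$. By Lemma~\ref{lem:fill}(ii), we can enlarge $X\cup D$ and $Y\cup Q$ to two blocks that cover $Z*R$. Together with $X\cup(P\setminus D)$ they cover \eqref{eq:four}, a contradiction.
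\end{poc}

One choice of $F$ now rules out both alternatives in Claim~\ref{claim:last}. By \eqref{eq:small} and $x>6$, we have $y+z\le 30-4x<13-x$. So some set of $(13-x)u+1$ vertices of $E_1$ contains $Y\cup Z$. By \eqref{eq:avoid}, there is an edge $F$ that avoids this set and a subset of $X$ of weight $x-2$. Then $c\le 2$ and $p<x$. By \eqref{eq:size} and \eqref{eq:force},
\begin{equation}\label{eq:p}
p\le 13-(c+q)-(c+r)+c\le 15-2x .
\end{equation}

Suppose first that $\sigma>11$. By \eqref{eq:size}, \eqref{eq:small} and \eqref{eq:p},
\begin{gather*}
\wt{X\cup P}\le 15-x<9,\\
\wt{C\cup Y\cup Q}\le 15+2y-\sigma<10,\qquad \wt{C\cup Z\cup R}\le 15+2z-\sigma<10 .
\end{gather*}
The weights of these three blocks and of $X'\setminus P$ add up to at most
\[
x+(13-y-z)+(30+2y+2z-2\sigma)=43-\sigma<33 .
\]
By Lemma~\ref{lem:fill}(i), we can distribute $X'\setminus P$ among them. All three contain $C$, so the resulting blocks cover \eqref{eq:four}, a contradiction.

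Finally, suppose that $x>20/3$. By \eqref{eq:small} and \eqref{eq:p}, each of $p,y,z$ is less than $5/3$. Hence $C\cup P\cup Y\cup Z$ has weight less than $7$, and some edge $G$ avoids it. By \eqref{eq:four}, every pair that pierces $E_1,E_2,E_3,F,G$ belongs to some $D_i*L_i$, where
\begin{align*}
(D_1,L_1)&=(C,\,G\cap X'), & (D_2,L_2)&=(P,\,G\cap X),\\
(D_3,L_3)&=(Y,\,G\cap Q), & (D_4,L_4)&=(Z,\,G\cap R).
\end{align*}
Put $m_i=\wt{D_i}+\wt{L_i}$. The sets $L_i$ are disjoint subsets of $G$, so $m_1+m_2+m_3+m_4<20$. If this sum is at most $11$, then one block covers all these pairs. Otherwise let $j$ be the least index with $m_1+\dots+m_j>11$, and let
\[
A_1=\bigcup_{i<j}(D_i\cup L_i)\qquad\text{and}\qquad A_2=\bigcup_{i>j}(D_i\cup L_i).
\]
Then $\wt{A_1}\le 11$ and $\wt{A_2}<9$. Since $\wt{D_j}\le 2$, we also have
\[
\wt{A_1}+\wt{A_2}+2\wt{D_j}+\wt{L_j}<22 .
\]
By Lemma~\ref{lem:fill}(ii), we can enlarge $A_1$ and $A_2$ to two blocks that cover $D_j*L_j$. In either case, two blocks cover all pairs that pierce the five edges $E_1,E_2,E_3,F,G$. This contradicts Fact~\ref{fact:cover}, and the theorem follows.
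\end{proof}

\section{Concluding remarks}
Together with the lower bound from complete hypergraphs, Theorem~\ref{thm:main} gives
\[
\frac34\le\liminf_{k\to\infty}\frac{f(k,7)}{k}\le\limsup_{k\to\infty}\frac{f(k,7)}{k}\le\frac{11}{13}.
\]
We do not know whether the lower bound is the truth, or even whether the limit exists.

The main obstacle to a smaller constant in our argument is Claim~\ref{claim:y}. Its first part needs $z\ge x+y-7$, and its second part needs $z<x-2$ in order to apply \eqref{eq:force}. These ranges cover all values of $z$ because $y\le 5$, and they meet exactly at $(x,y,z)=(5,5,3)$. A further improvement along these lines would therefore need another way to handle free triples with two large sides and one smaller side.

\end{document}
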